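\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Hmin}{\mathsf{H}}
\newcommand{\Nmin}{\mathsf{N}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Exact Entropy Rate of Backwards Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Backwards analysis bounds the expected cost of an incremental algorithm that
inserts $n$ elements in uniformly random order. Knudsen and Thorup asked how
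much entropy the order must have if all such bounds are to hold within a factor
$\alpha$. They proved that $\lfloor n/(48\alpha)\rfloor$ is necessary and that
$O(n(1+\log^2\alpha)/\alpha)$ is sufficient.

We determine the answer, including the leading constant, for all
$1\le\alpha=o(n)$. The minimum entropy is $(1+o(1))\rho(\alpha)n$ for an
explicit function $\rho$ with $\rho(1)=\ln 2$ and
$\rho(\alpha)\sim\pi^2/(12\alpha)$ as $\alpha\to\infty$. The logarithm of the
minimum number of permutations in the support has the same asymptotics.

We also consider the stronger requirement that every single backwards step is
uniform within a factor $\alpha$. Here one logarithmic factor is unavoidable:
the minimum number of permutations is $\exp(\Theta(n\log(2\alpha)/\alpha))$.
\end{abstract}

\section{Introduction}

Many randomized algorithms begin by shuffling their input, and their analysis
takes the shuffle to be uniform. A uniform permutation of $n$ elements costs
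$\Theta(n\log n)$ random bits, but a given method of analysis usually relies on
only a few of its properties. It is then natural to ask how much randomness
those properties require. In this paper we give an asymptotically exact answer
for backwards analysis.

\subsection{Backwards analysis}

An incremental algorithm inserts the elements of $[n]=\{1,\dots,n\}$ in the
order $\sigma(1),\dots,\sigma(n)$ given by a permutation $\sigma\in S_n$. It
pays $c(x,Y)\ge0$ when the insertion of $x$ produces the set $Y$, so its total
cost is
\[
  c(\sigma)=\sum_{i=1}^n c\bigl(\sigma(i),\sigma([i])\bigr).
\]
If $\sigma$ is uniform, then given the set $\sigma([i])$, each of its elements
is equally likely to have come last. Hence it is enough to bound the average of
$c(x,Y)$ over $x\in Y$ for each fixed $Y$. Seidel \cite{seidel} gives many
applications of this argument. Knudsen and Thorup \cite{KT} introduced two
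conditions under which it remains valid up to a factor $\alpha\ge1$.

\begin{definition}
A distribution $\D$ on $S_n$ is \emph{backwards $\alpha$-efficient} if
$\E_{\sigma\sim\D}[c(\sigma)]\le\alpha n$ for every nonnegative cost function
$c$ with $\sum_{x\in Y}c(x,Y)\le|Y|$ for all $Y\subseteq[n]$.
\end{definition}

\begin{definition}
A distribution $\D$ on $S_n$ is \emph{backwards $\alpha$-uniform} if
\[
  \Pr_{\sigma\sim\D}\bigl[\sigma(|Y|)=x\mid\sigma([|Y|])=Y\bigr]\le\alpha/|Y|
\]
whenever $x\in Y\subseteq[n]$ and the conditioning event has positive
probability.
\end{definition}

The second condition implies the first. Let $\Hmin(n,\alpha)$ be the minimum
entropy, in nats, of a backwards $\alpha$-efficient distribution on $S_n$, and
let $\Nmin(n,\alpha)$ be the minimum size of the support of such a
distribution. Clearly $\Hmin(n,\alpha)\le\ln\Nmin(n,\alpha)$.

\subsection{Results}

Our main result determines both quantities. The rate function $\rho$ is defined
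in Section~\ref{sec:prelim}. It is continuous and strictly decreasing on
$[1,\infty)$, and it satisfies
\[
  \rho(1)=\ln2,\qquad \frac1{\rho(\alpha)}=\frac{12\alpha}{\pi^2}+O(1).
\]

\begin{theorem}\label{thm:main}
Let $\alpha=\alpha(n)\ge1$ with $n/\alpha\to\infty$. Then
\[
  \Hmin(n,\alpha)=(1+o(1))\,\rho(\alpha)\,n
  \qquad\text{and}\qquad
  \ln\Nmin(n,\alpha)=(1+o(1))\,\rho(\alpha)\,n .
\]
In particular, if also $\alpha\to\infty$, then both equal
$\bigl(\frac{\pi^2}{12}+o(1)\bigr)\frac n\alpha$. If $\alpha$ is bounded away
from $1$, then a backwards $\alpha$-efficient permutation can be generated from
$(1+o(1))\rho(\alpha)n/\ln2$ uniformly random bits.
\end{theorem}

The ratio $n/\alpha$ may grow arbitrarily slowly, so there is no hidden additive
term such as $\log n$. When $n/\alpha$ is bounded, the theorem and monotonicity
in $\alpha$ show that both quantities are bounded. The upper bound is an
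existence result, and we make no claim about the time needed to compute the
permutation from the random bits.

Our second result shows that backwards uniformity needs larger families.

\begin{theorem}\label{thm:uniform}
For $1\le\alpha\le n/4$, the minimum size of the support of a backwards
$\alpha$-uniform distribution on $S_n$ is
$\exp\bigl(\Theta\bigl(\frac n\alpha\log(2\alpha)\bigr)\bigr)$.
\end{theorem}

Theorem~\ref{thm:uniform} allows unequal probabilities on the support. We do not
determine the minimum entropy of a backwards $\alpha$-uniform distribution.

\subsection{Comparison with earlier work}

The main theorem of Knudsen and Thorup \cite{KT} is the bound
$\Hmin(n,\alpha)\ge\lfloor n/(48\alpha)\rfloor$. They also construct a family of
$\exp(O(\frac n\alpha(1+\log^2\alpha)))$ permutations on which the uniform
distribution is backwards $\alpha$-uniform. We know of no later improvement of
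either bound. Theorem~\ref{thm:main} replaces $1/(48\alpha)$ by the optimal
rate. It also shows that efficiency needs neither of the two logarithmic factors
in their construction, while by Theorem~\ref{thm:uniform} uniformity needs
exactly one.

For $\alpha=1$, both conditions are equivalent to the permutation being exactly
minwise \cite{KT}. Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} showed
that, with unequal probabilities allowed, the smallest exactly minwise family
has size $2^{n+O(\log n)}$. This is the endpoint $\rho(1)=\ln2$ of our curve.

We take three tools from \cite{KT}: the transition graph of a distribution, its
memoryless distribution, and the cost function that charges only the likeliest
last element of each set. The lower bound in \cite{KT} counts the orders in
which a short stretch of the permutation can be arranged. We instead measure how
much each backwards step reveals about one prefix set. Our upper bound combines
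two standard devices, exponential clocks and random sampling of a small family;
the latter is used for approximately minwise permutations in \cite{BCFM}.

\section{Preliminaries}\label{sec:prelim}

We write $\Ent$ for entropy, $\I$ for mutual information, $x^+=\max\{x,0\}$, and
$*$ for convolution on $[0,\infty)$. Let $\beta=\ln2$, $\zeta=\pi^2/6$ and
$h(p)=-p\ln p-(1-p)\ln(1-p)$. For $u>0$ put
\[
  f(u)=-\ln(1-e^{-u})=\sum_{j\ge1}\frac{e^{-ju}}j,\qquad g(u)=h(e^{-u}),
\]
and put $g(u)=0$ for $u\le0$. The function $f$ is convex and strictly
decreasing. The function $g$ rises to its maximum $g(\beta)=f(\beta)=\beta$ and
then falls, with $g(u)=O(e^{-u/2})$. Differentiation gives $g'+g=f$, and so
\begin{equation}\label{eq:gf}
  g(u)=\int_0^u e^{-s}f(u-s)\,ds,\qquad \int_0^\infty g=\int_0^\infty f=\zeta .
\end{equation}

We use one fact about convolution equations; see \cite[Chapter~5,
Theorem~5.4]{GLS} or \cite[Theorem~4.1]{hanyga}. If $f$ is completely monotone
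on $(0,\infty)$, integrable near $0$ and unbounded, then there is a completely
monotone, and hence nonnegative, function $K$, integrable near $0$, with
$f*K=1$. Our $f$ meets these conditions by its series expansion. The
corresponding $K$ has Laplace transform
$z\mapsto\bigl(\sum_{j\ge1}\frac{z}{j(j+z)}\bigr)^{-1}$. Define
\[
  \varphi(u)=1-\frac{f(\beta+u)}\beta,\qquad
  A(s)=\begin{cases}
    1/\beta & 0\le s\le\beta,\\
    1/\beta+(K*\varphi)(s-\beta) & s>\beta.
  \end{cases}
\]

\begin{definition}
For $0<\gamma\le\beta$ let
\[
  \alpha_*(\gamma)=1+\int_0^\infty\bigl(1-\gamma A(s)\bigr)^+ds .
\]
The \emph{rate function} $\rho:[1,\infty)\to(0,\beta]$ is the inverse of
$\alpha_*$.
\end{definition}

The next lemma justifies this definition, and its proof is in the appendix. In
it, $dA$ is the measure on $[0,\infty)$ that gives mass $A(s)$ to $[0,s]$, so it
has an atom at $0$.

\begin{lemma}\label{lem:rate}
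The function $A$ is continuous and nondecreasing, and $A(s)=s/\zeta+O(1)$. We
have $\int g(T-s)\,dA(s)\le1$ for all $T$, with equality for $T\ge\beta$. The
function $\alpha_*$ is continuous and strictly decreasing, with
$\alpha_*(\beta)=1$ and $\alpha_*(\gamma)=\zeta/(2\gamma)+O(1)$.
\end{lemma}

In particular $A(s)=\Theta(1+s)$ and $\rho(\alpha)=\Theta(1/\alpha)$. For
$0<\gamma\le\beta$, choose $L_\gamma\ge\beta$ with $\gamma A(L_\gamma)=1$, so
that $L_\gamma=\Theta(1/\gamma)$. Let $R_\gamma\in[0,L_\gamma]$ be a random
variable with distribution function $\min\{\gamma A,1\}$. Then
\begin{equation}\label{eq:release}
  1+\E R_\gamma=\alpha_*(\gamma),\qquad
  \E g(T-R_\gamma)\le\gamma\ \text{ for all $T$, with equality for }
  \beta\le T\le L_\gamma .
\end{equation}

These quantities have a simple meaning. Generate a permutation backwards by
releasing each element into a pool at a fixed time, and dropping it from the
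pool after an exponential delay of mean $1$, much as in a shuffle buffer.
Whether an element released at time $s$ has been dropped by time $T$ is a bit of
entropy $g(T-s)$. Release times spread out like $R_\gamma$ bring the entropy of
the remaining set up to $\gamma n$ and hold it there until all elements are
released. We will show that this schedule is optimal.

\section{Transition Graphs}

Let $\sigma\sim\D$. For $x\in Y\subseteq[n]$ put
\[
  F(Y,x)=\Pr\bigl[\sigma([|Y|])=Y,\ \sigma(|Y|)=x\bigr],\qquad
  w(Y)=\sum_{x\in Y}F(Y,x).
\]
We view $F(Y,x)$ as the flow on an edge from $Y$ to $Y\setminus\{x\}$. This is a
unit flow from $[n]$ to $\emptyset$, and the edges with positive flow form the
\emph{transition graph} of $\D$. We have
$\E[c(\sigma)]=\sum_{Y,x}F(Y,x)c(x,Y)$. This is largest when each $Y$ places
its whole budget $|Y|$ on an $x$ that maximizes $F(Y,x)$. Thus $\D$ is backwards
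$\alpha$-efficient if and only if
\begin{equation}\label{eq:cost}
  \cost(\D):=\sum_{Y\ne\emptyset}|Y|\max_{x\in Y}F(Y,x)\le\alpha n .
\end{equation}
Backwards $\alpha$-uniformity is also a property of $F$ alone.

\begin{lemma}\label{lem:paths}
If the transition graph of $\D$ has $r$ edges, then some distribution supported
on at most $r$ permutations has the same flow $F$.
\end{lemma}
\begin{proof}
This is the usual path decomposition. Take a path from $[n]$ to $\emptyset$ with
positive flow on all its edges, give the corresponding permutation the smallest
of these flows as its probability, and subtract this amount along the path.
Repeat until no flow is left. Each round removes an edge.
\end{proof}

The \emph{memoryless walk} of $\D$ starts at $Y_0=[n]$. In step $k=1,\dots,n$ it
drops an element $X_k$ and sets $Y_k=Y_{k-1}\setminus\{X_k\}$. Given the earlier
steps, $X_k$ has the distribution
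\[
  p_k(x)=F(Y_{k-1},x)/w(Y_{k-1}),\qquad x\in Y_{k-1}.
\]
By induction, $Y_l$ is distributed as $\sigma([n-l])$. As observed in \cite{KT},
this gives $\Ent(Y_l)\le\Ent(\D)$ for every $l$, although the whole walk may
have far more entropy than $\D$. We write $p_k(Y)=\sum_{x\in Y}p_k(x)$,
$m_k=\max_xp_k(x)$ and $a_k=\E m_k$. Then
\begin{equation}\label{eq:budget}
  m_k\ge\frac1{n-k+1},\qquad \sum_{k=1}^n(n-k+1)\,a_k=\cost(\D).
\end{equation}

\section{Lower Bound}

Throughout this section $\D$ is backwards $\alpha$-efficient, and we work with
its memoryless walk. The idea is that for $l\ge k$, the set $Y_l$ carries
information about $X_k$, since it rules out every candidate that it still
contains. If we let step $i$ take time $m_i$, then no element is dropped at a
rate above $1$. So a fraction of about $e^{-u}$ or more of the candidates
survives for time $u$, and step $k$ contributes about $f(u)$ or more to the
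entropy of the set seen time $u$ later. Integrating over $u$ gives $\pi^2/6$,
which settles the case of large $\alpha$. For bounded $\alpha$ the start of the
walk also matters, and there we need a second estimate of the surviving
fraction.

\subsection{The information in a prefix set}

\begin{lemma}\label{lem:info}
For every $l\le n$ we have
$\Ent(\D)\ge\sum_{k=1}^l\E\bigl[-\ln(1-p_k(Y_l))\bigr]$.
\end{lemma}
\begin{proof}
The set $Y_l$ is a function of $X_1,\dots,X_l$, so the chain rule gives
\[
  \Ent(\D)\ge\Ent(Y_l)=\sum_{k=1}^l\I(X_k;Y_l\mid X_1,\dots,X_{k-1}).
\]
The $k$th term is the expected relative entropy, with respect to $p_k$, of the
law of $X_k$ given $X_1,\dots,X_{k-1}$ and $Y_l$. This law is supported on
$B=Y_{k-1}\setminus Y_l$. Any law supported on $B$ has relative entropy at least
$-\ln p_k(B)$ with respect to $p_k$.
\end{proof}

The next lemma contains both estimates of the surviving fraction. The one
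described above is the case $j=k$.

\begin{lemma}\label{lem:survive}
There are random variables $\xi_k\ge0$ with $\E\xi_k\le5\sqrt{a_k}$ such that
for all $1\le k\le j\le l\le n$,
\[
  p_k(Y_l)\ge\bigl(1-(j-k)m_k\bigr)\exp\Bigl(-\sum_{i=j+1}^lm_i\Bigr)-\xi_k .
\]
\end{lemma}
\begin{proof}
Fix $k$. For $i>k$, the expectation of $p_k(X_i)$ given $X_1,\dots,X_{i-1}$ is
$\nu_i=\sum_{x\in Y_{i-1}}p_i(x)p_k(x)$. Hence
$M_i=\sum_{r=k+1}^i(p_k(X_r)-\nu_r)$, for $k\le i\le n$, is a martingale. Since
the $X_r$ are distinct,
\[
  \E M_n^2\le\E\sum_{r>k}p_k(X_r)^2\le\E m_k=a_k .
\]
Let $\xi_k=m_k+2\max_i|M_i|$. Doob's $L^2$ inequality gives
$\E\xi_k\le a_k+4\sqrt{a_k}\le5\sqrt{a_k}$.

Put $U_i=p_k(Y_i)+m_k$. We have $\nu_i\le m_k$, and therefore
$\nu_i\le m_i\,p_k(Y_{i-1})\le m_i(U_{i-1}-\nu_i)$. It follows that
$U_{i-1}\le(1+m_i)(U_{i-1}-\nu_i)$, and so
\[
  U_i=U_{i-1}-\nu_i-(M_i-M_{i-1})\ge e^{-m_i}U_{i-1}-(M_i-M_{i-1}).
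\]
With $\theta_i=\exp(-\sum_{r=i+1}^lm_r)$, iteration gives
\[
  U_l\ge\theta_jU_j-\sum_{i=j+1}^l\theta_i(M_i-M_{i-1}).
\]
The $\theta_i$ increase to $\theta_l=1$. So the last sum, if nonempty, is a
convex combination of the numbers $M_l-M_{i-1}$, and it is at most
$2\max_i|M_i|$. Finally, $p_k(Y_{k-1})=1$ and each step removes $p_k$-mass at
most $m_k$, so $U_j\ge1-(j-k)m_k$.
\end{proof}

\subsection{Large approximation factors}

\begin{proposition}\label{prop:large}
If $\alpha\to\infty$ and $n/\alpha\to\infty$, then
$\Ent(\D)\ge(\pi^2/12-o(1))\,n/\alpha$.
\end{proposition}
\begin{proof}
Fix $\delta>0$, and let
$f_\delta(u)=\bigl(-\ln(1-e^{-u}+5\sqrt\delta)\bigr)^+$ for $u\ge0$. This
function is nonincreasing. Put $t_k=a_1+\dots+a_k$, and call $k$ \emph{good} if
$a_k\le\delta$. For good $k\le l$, Lemma~\ref{lem:survive} with $j=k$ and
Jensen's inequality give $\E p_k(Y_l)\ge e^{-(t_l-t_k)}-5\sqrt\delta$. All terms
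in Lemma~\ref{lem:info} are nonnegative, so by Jensen's inequality again, the
$k$th term is at least $f_\delta(t_l-t_k)$. Given $T\ge0$, we take the largest
$l$ with $t_l\le T$ and obtain
\[
  \Ent(\D)\ge\sum_{k\text{ good},\ t_k\le T}f_\delta(T-t_k).
\]
At least $j-t_j/\delta$ of the indices $k\le j$ are good. Integrating over
$0\le T\le t_j+1/\delta$ therefore gives
\[
  (t_j+1/\delta)\Ent(\D)\ge(j-t_j/\delta)\,\zeta_\delta,\qquad
  \text{where }\zeta_\delta=\int_0^{1/\delta}f_\delta .
\]
By \eqref{eq:cost} and \eqref{eq:budget} we have $\sum_{j=1}^nt_j\le\alpha n$,
so averaging over $j\in[n]$ yields
\[
  \Ent(\D)\ge\frac{n/2-\alpha/\delta}{\alpha+1/\delta}\,\zeta_\delta
  =(1-o(1))\frac{\zeta_\delta\,n}{2\alpha}.
\]
By monotone convergence, $\zeta_\delta\to\zeta$ as $\delta\to0$.
\end{proof}

\subsection{Bounded approximation factors}

We now describe the walk on a continuous scale, where $y\in[0,1)$ is the
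fraction of the elements dropped so far. A \emph{profile} is a piecewise
continuous, locally bounded function $m$ on $[0,1)$ with $m(z)\ge1/(1-z)$. Its
\emph{clock} and its \emph{cost} are
\[
  \tau_m(y)=\int_0^ym(z)\,dz,\qquad
  \kappa(m)=\int_0^1(1-z)\,m(z)\,dz=\int_0^1\tau_m(y)\,dy .
\]
Fix a breakpoint $y_0\in(0,1)$. For $y_0\le y<1$ and $0\le z<y$ define
\[
  Z_m(z,y)=\begin{cases}
    \exp\bigl(-\int_z^ym\bigr) & z\ge y_0,\\[3pt]
    \max\Bigl\{\exp\bigl(-\int_z^{y_0}m\bigr),\ 1-(y_0-z)m(z)\Bigr\}
      \exp\bigl(-\int_{y_0}^ym\bigr) & z<y_0.
  \end{cases}
\]
From $m(z)\ge1/(1-z)$ we get $Z_m(z,y)\le(1-y)/(1-z)$, and hence
\begin{equation}\label{eq:Zbound}
  1-Z_m(z,y)\ge y-z .
\end{equation}
For a profile $m$ and an increasing function $\tau$ we put
\[
  \Phi_m(y)=\int_0^y-\ln\bigl(1-Z_m(z,y)\bigr)\,dz,\qquad
  \Psi_\tau(y)=\int_0^yf\bigl(\tau(y)-\tau(z)\bigr)\,dz .
\]
The walk defines a random profile, with finitely many possible values, by
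\[
  m(z)=\frac{(n-k+1)\,m_k}{1-z}\qquad\text{for }\frac{k-1}n\le z<\frac kn .
\]
By \eqref{eq:budget} this is a profile, and $\E\kappa(m)=\cost(\D)/n\le\alpha$.
On the $k$th interval we have $m(z)\ge nm_k$.

\begin{lemma}\label{lem:continuous}
Let $\alpha\le\alpha_0$. There are numbers $\eps_n>0$, depending only on $n$ and
$\alpha_0$ and tending to $0$ as $n\to\infty$, such that if $ny_0$ is an
integer, then
\[
  \E\Phi_m(y)\le\Ent(\D)/n+\eps_n\qquad\text{for all }y_0\le y<1 .
\]
\end{lemma}
\begin{proof}
Let $l=\lfloor ny\rfloor$. Put $\xi(z)=\xi_k$ if $z$ lies in the $k$th interval
and $k\le l$, and put $\xi(z)=1$ for $l/n\le z<y$. In the first case,
Lemma~\ref{lem:survive} with $j=k$, and also with $j=ny_0$ if $z<y_0$, gives
$p_k(Y_l)\ge Z_m(z,y)-\xi(z)$. In the second case,
$-\ln(1-Z_m(z,y)+\xi(z))\le0$. So Lemma~\ref{lem:info} and \eqref{eq:Zbound}
give
\[
  \frac{\Ent(\D)}n\ge\E\int_0^y-\ln\bigl(1-Z_m(z,y)+\xi(z)\bigr)\,dz
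  \ge\E\Phi_m(y)-\E\int_0^y\ln\Bigl(1+\frac{\xi(z)}{y-z}\Bigr)dz .
\]
By \eqref{eq:budget} and the Cauchy--Schwarz inequality,
\[
  \E\int_0^y\xi\le\frac1n+\frac5n\sum_{k=1}^n\sqrt{a_k}
  \le\frac1n+5\sqrt{\frac{\alpha_0(1+\ln n)}n}=:\eta .
\]
For $u>0$ we have $\ln(1+\xi/u)\le\xi/\sqrt\eta+\ln(1+\sqrt\eta/u)$. We can thus
take $\eps_n=\sqrt\eta+\int_0^1\ln(1+\sqrt\eta/u)\,du$.
\end{proof}

We would like to replace the random profile by its mean. Jensen's inequality
permits this for $\Psi$, which is convex in the clock. The next lemma lets us
pass from $\Phi$ to $\Psi$, and at the same time it puts the start of the
profile in a standard form. Its proof is in the appendix.

\begin{lemma}\label{lem:standard}
For every profile $m$ and every $y_0\in(0,1)$ there is a $\mu\in(y_0,1]$ such
that the profile
\[
  \tilde m(z)=\begin{cases}1/(\mu-z)& z<y_0,\\ m(z)& z\ge y_0\end{cases}
\]
satisfies $\kappa(\tilde m)\le\kappa(m)$ and
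$\Psi_{\tau_{\tilde m}}(y)\le\Phi_m(y)$ for all $y_0\le y<1$.
\end{lemma}

\begin{proposition}\label{prop:bounded}
If $\alpha=O(1)$, then $\Ent(\D)\ge\rho(\alpha)n-o(n)$.
\end{proposition}
\begin{proof}
Let $y_0$ be the least multiple of $1/n$ with $2\beta y_0\ge\Ent(\D)/n+\eps_n$,
and put $\gamma=2\beta y_0$. Then $\gamma=\Ent(\D)/n+o(1)$, so it suffices to
prove $\gamma\ge\rho(\alpha)$. This is clear if $\gamma\ge\beta$. We therefore
assume $\gamma<\beta$, so that $0<y_0<1/2$, and we prove
$\alpha\ge\alpha_*(\gamma)$.

Apply Lemma~\ref{lem:standard} to each value of the random profile $m$. This
gives a random $\mu$ and a random profile $\tilde m$. Let
$\bar\tau=\E\tau_{\tilde m}$. By Lemma~\ref{lem:continuous} and the convexity of
$f$,
\begin{equation}\label{eq:mean}
  \int_0^1\bar\tau\le\alpha,\qquad
  \Psi_{\bar\tau}(y)\le\E\Psi_{\tau_{\tilde m}}(y)\le\gamma
  \quad\text{for }y_0\le y<1 .
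\end{equation}

Let $T_*$ be the sum of $R_\gamma$ and an independent exponential variable of
mean $1$. Its distribution function $G$ is continuous and strictly increasing on
$[0,\infty)$. Let $\tau_*=G^{-1}$ and $y_1=G(L_\gamma)<1$. For $T\le\beta$ we
have $G(T)=2y_0(1-e^{-T})$. Thus $G(\beta)=y_0\le y_1$, and
$\tau_*(y)=-\ln(1-y/(2y_0))$ for $y\le y_0$. By \eqref{eq:release},
$\int_0^1\tau_*=\E T_*=\alpha_*(\gamma)$. It is therefore enough to show that
$\bar\tau\ge\tau_*$, which we do on three intervals in turn.

\smallskip
\textbf{The interval $[0,y_0]$.} Expanding around $p=1/2$ gives
\[
  \beta-h(p)=\sum_{j\ge1}\frac{(1-2p)^{2j}}{2j(2j-1)}\le\beta(1-2p)^2,
\]
which is the well-known inequality $h(p)\ge4\beta p(1-p)$; see also
\cite{topsoe}. Hence
\[
  \Psi_{\tau_{\tilde m}}(y_0)=\int_0^{y_0}\ln\frac{\mu-z}{y_0-z}\,dz
  =\mu\,h(y_0/\mu)\ge2\gamma\,(1-y_0/\mu).
\]
By \eqref{eq:mean} it follows that $\E[1/\mu]\ge1/(2y_0)$. For $y\le y_0$,
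Jensen's inequality now gives
\[
  \bar\tau(y)=\E\bigl[-\ln(1-y/\mu)\bigr]\ge-\ln\bigl(1-y/(2y_0)\bigr)=\tau_*(y).
\]

\textbf{The interval $[y_0,y_1]$.} For $y$ in this interval, $T=\tau_*(y)$ lies
in $[\beta,L_\gamma]$. By \eqref{eq:gf} and \eqref{eq:release},
\[
  \Psi_{\tau_*}(y)=\int_0^Tf(T-s)\,dG(s)=\E g(T-R_\gamma)=\gamma .
\]
Suppose that the continuous function $\bar\tau-\tau_*$ has a negative minimum on
$[0,y_1]$, attained at $y$. Then $y>y_0$. For all $z<y$ we have
$\bar\tau(y)-\bar\tau(z)\le\tau_*(y)-\tau_*(z)$, with strict inequality for
$z\le y_0$. Since $f$ is strictly decreasing, we get
$\Psi_{\bar\tau}(y)>\Psi_{\tau_*}(y)=\gamma$, which contradicts \eqref{eq:mean}.

\smallskip
\textbf{The interval $[y_1,1)$.} For $T\ge L_\gamma$ we have
$1-G(T)=(1-y_1)e^{-(T-L_\gamma)}$. Since each $\tilde m$ is a profile, for
$y\ge y_1$ we get
\[
  \tau_*(y)-\tau_*(y_1)=\int_{y_1}^y\frac{dz}{1-z}\le\bar\tau(y)-\bar\tau(y_1).
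\]
We already know that $\tau_*(y_1)\le\bar\tau(y_1)$, so the proof is complete.
\end{proof}

\section{Upper Bound}

We first run the pool from Section~\ref{sec:prelim} with full randomness. The
resulting permutation has large entropy, but its prefix sets are concentrated on
about $e^{\gamma n}$ sets. A sample of slightly more permutations than that
therefore has nearly the same cost.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ with the following property. Let
$0<\gamma\le\beta$ with $t=\gamma n\ge256$, and let $N\ge\exp(t+Ct^{3/4})$ be an
integer. Then there is a list of $N$ permutations, with repetitions allowed,
such that the distribution $\hat\D$ of a uniformly random entry satisfies
\[
  \cost(\hat\D)/n\le\alpha_*(\gamma)+O\bigl(1/(\gamma t)\bigr).
\]
\end{proposition}
\begin{proof}
\textbf{The pool.} Give $x\in[n]$ the release time
$s_x=\min\{s\ge0:\gamma A(s)\ge(x-1)/n\}$, which is at most $L_\gamma$. For each
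$s$, the number of $x$ with $s_x\le s$ lies between $n\Pr[R_\gamma\le s]$ and
$n\Pr[R_\gamma\le s]+1$. The total variation of $g$ is $2\beta<2$. Integration
by parts and \eqref{eq:release} thus give
\begin{equation}\label{eq:schedule}
  \sum_x(1+s_x)\le n\,\alpha_*(\gamma),\qquad
  \sum_xg(T-s_x)\le t+2\quad\text{for all }T .
\end{equation}
Since $g$ is bounded away from $0$ on $[1,2]$, each unit interval contains $s_x$
for only $O(t)$ elements $x$.

Let $T_x$ be $s_x$ plus an exponential variable of mean $1$, independently for
each $x$. Let $\D$ be the law of the permutation that lists $[n]$ by decreasing
$T_x$, and let $F$ and $w$ belong to $\D$. The prefix sets of this permutation
are the values taken by $Y(T)=\{x:T_x>T\}$ for $T\ge0$. The density of $T_x$ at
$T$ is at most $\Pr[T_x>T]$. By independence,
$F(Y,x)\le\int_0^\infty\Pr[Y(T)=Y]\,dT$ for all $x\in Y$, and hence
\begin{equation}\label{eq:poolcost}
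  \cost(\D)\le\int_0^\infty\E|Y(T)|\,dT=\sum_x\E T_x\le n\,\alpha_*(\gamma).
\end{equation}

\textbf{Sampling.} Form the list from $N$ independent samples of $\D$, and let
$\hat F$ be the flow of $\hat\D$. Then $\hat F(Y,x)$ has mean $F(Y,x)$ and
variance at most $F(Y,x)/N$. The expectation of
$\max_x(\hat F(Y,x)-F(Y,x))^+$ is at most the sum of the means, and also at most
the square root of the sum of the variances. So it is at most $\psi(w(Y))$,
where $\psi(r)=\min\{r,\sqrt{r/N}\}$. With \eqref{eq:poolcost} this gives
\begin{equation}\label{eq:sample}
  \E\cost(\hat\D)/n\le\alpha_*(\gamma)+\sum_{Y\ne\emptyset}\psi(w(Y)).
\end{equation}
Let $\theta=t^{-1/4}\le1/4$. The function $\psi$ is increasing and subadditive,
and $\psi(r)\le r^{1-\theta}N^{-\theta}$.

\smallskip
\textbf{The error term.} Let $J=\lceil t(L_\gamma+2\ln n)\rceil$. For
$0\le j<J$, let $w_j(Y)$ be the probability that $Y(T)=Y$ for some
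$T\in[j/t,(j+1)/t]$. Define $w_J(Y)$ in the same way with $T\ge J/t$. Then
$w\le\sum_{j=0}^Jw_j$, and
\[
  \sum_{Y\ne\emptyset}\psi(w_J(Y))\le\sum_{Y\ne\emptyset}w_J(Y)=\E|Y(J/t)|\le1/n .
\]
Now fix $j<J$, and put $q_x=\Pr[T_x>j/t]$ and $q'_x=\Pr[T_x>(j+1)/t]$. We have
$w_j(Y)\le\prod_{x\in Y}q_x\prod_{x\notin Y}(1-q'_x)$, so
\[
  \sum_Yw_j(Y)^{1-\theta}\le\prod_x\bigl(q_x^{1-\theta}+(1-q'_x)^{1-\theta}\bigr).
\]
The factors with $s_x\ge(j+1)/t$ equal $1$. To bound the others, note that
$q_x-q'_x\le q_x/t=\theta^4q_x$, and that Taylor's theorem gives
$r^{1-\theta}\le r-\theta r\ln r+\theta^2r^{3/4}\ln^2r$ for $0<r\le1$. The factor
of $x$ is therefore at most
\[
  q_x^{1-\theta}+(1-q_x)^{1-\theta}+\theta^2\sqrt{q_x}
  \le1+\theta\,h(q_x)+O\bigl(\theta^2\sqrt{q_x}\bigr).
\]
Here $h(q_x)=g(j/t-s_x)$, and these terms sum to at most $t+2$ by
\eqref{eq:schedule}. Also $q_x\le e^{-(j/t-s_x)}$, and each unit interval holds
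$O(t)$ release times, so the sum of $\sqrt{q_x}$ over the $x$ with $s_x<(j+1)/t$
is $O(t)$. The product is thus at most $\exp(\theta t+C'\sqrt t)$ for an
absolute constant $C'$. With $C=C'+1$ we get
\[
  \sum_Y\psi(w_j(Y))\le N^{-\theta}\exp\bigl(\theta t+C'\sqrt t\bigr)\le e^{-\sqrt t}.
\]
Consequently the sum in \eqref{eq:sample} is at most $Je^{-\sqrt t}+1/n$. Since
$\gamma L_\gamma=O(1)$ and $\gamma\ln n\le t$, we have $J=O(t^2/\gamma)$. So the
sum is $O(1/(\gamma t))$, and some list has cost at most the expected cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every subsequence of $\alpha(n)$ has a further subsequence that is bounded or
tends to infinity. Propositions~\ref{prop:large} and~\ref{prop:bounded},
together with Lemma~\ref{lem:rate}, therefore give
$\Hmin(n,\alpha)\ge(1-o(1))\rho(\alpha)n$.

For the upper bound, fix $\eps\in(0,1)$ and let $\gamma=(1+\eps)\rho(\alpha)$.
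Then $t=\gamma n\to\infty$. If $\gamma\le\beta$, we have
\[
  \alpha-\alpha_*(\gamma)\ge\int_0^{L_\gamma}\bigl(\gamma-\rho(\alpha)\bigr)A(s)\,ds
  =\Omega(\eps\gamma L_\gamma^2)=\Omega(\eps/\gamma).
\]
So for large $t$, the distribution in Proposition~\ref{prop:upper} is backwards
$\alpha$-efficient, and we may take $N$ to be a power of two with
$\ln N=(1+o(1))\gamma n$. If $\gamma>\beta$, we apply Lemma~\ref{lem:paths} to
the uniform distribution on $S_n$. This gives a backwards $1$-efficient
distribution on at most $n2^{n-1}\le\exp((1+o(1))\gamma n)$ permutations.

In both cases
$\Hmin(n,\alpha)\le\ln\Nmin(n,\alpha)\le(1+\eps+o(1))\rho(\alpha)n$, and $\eps$
was arbitrary. If $\alpha$ is bounded away from $1$, then only the first case
occurs for small $\eps$, and $\log_2N$ random bits select an entry of the list.
\end{proof}

\section{Backwards Uniform Distributions}

Sampling works for efficiency because rare sets contribute little to the
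expected cost. Uniformity must hold at every set that can occur, however rarely,
and this forces a larger support.

\begin{lemma}\label{lem:reach}
Consider a directed graph on subsets of $[n]$ in which each edge drops one
element. Let $q\ge0$ and $r\ge1$ be integers. Suppose that every node reachable
from $Y$ in fewer than $q$ steps has at least $r$ outgoing edges. Then at least
$\binom{q+r-1}{r-1}$ nodes are reachable from $Y$ in exactly $q$ steps.
\end{lemma}
\begin{proof}
We use induction on $q+r$. The claim is clear if $q=0$ or $r=1$. Otherwise take
an edge from $Y$ to $Y\setminus\{x\}$. Through this edge we reach at least
$\binom{q+r-2}{r-1}$ sets, none of which contains $x$. Deleting all edges that
drop $x$ lowers each outdegree by at most one. So we also reach at least
$\binom{q+r-2}{r-2}$ sets that contain $x$. The two counts add up to the claimed
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
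Let $\D$ be backwards $\alpha$-uniform, and put $q=\lfloor n/2\rfloor\ge n/3$
and $r=\lceil n/(2\alpha)\rceil\ge2$. In the transition graph, every $Y$ with
$w(Y)>0$ and $|Y|\ge n/2$ has at least $r$ outgoing edges. Every set reachable
from $[n]$ in $q$ steps equals $\sigma([n-q])$ for some $\sigma$ in the support.
Since $n/(4\alpha)\le r-1\le n/(2\alpha)$, Lemma~\ref{lem:reach} shows that the
support has size at least
\[
  \binom{q+r-1}{r-1}\ge\Bigl(1+\frac q{r-1}\Bigr)^{r-1}
  \ge\Bigl(1+\frac{2\alpha}3\Bigr)^{n/(4\alpha)} .
\]

For the upper bound, let $k=\lceil n/\alpha\rceil$ and generate a permutation
backwards as follows. If the current set consists of fewer than $k$ maximal
intervals, drop a uniformly random element. If it consists of $k$ maximal
intervals, drop the right endpoint of a uniformly random one. A step of the
first kind adds at most one interval, and a step of the second kind adds none.
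So there are never more than $k$ intervals. Since $1/k\le\alpha/n$, the
distribution is backwards $\alpha$-uniform. Its transition graph has at most
\[
  n\sum_{j\le k}\binom{n+1}{2j}=\exp\Bigl(O\Bigl(\frac n\alpha\log(2\alpha)\Bigr)\Bigr)
\]
edges, where the factor $n$ is absorbed because $\ln n=\ln(n/\alpha)+\ln\alpha$.
Lemma~\ref{lem:paths} finishes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
We have $\varphi(0)=0$ and $\varphi'\ge0$, so $K*\varphi$ is the integral of the
nonnegative function $K*\varphi'$. Thus $A$ is continuous and nondecreasing. For
$T\le\beta$ we have $\int g(T-s)\,dA(s)=g(T)/\beta\le1$. For $T=\beta+u$ with
$u\ge0$, we use \eqref{eq:gf} and $f*K*\varphi'=\varphi$ to get
\[
  \int g(T-s)\,dA(s)=\frac{g(\beta+u)}\beta+(g*K*\varphi')(u)
  =\frac{g(\beta+u)}\beta+\int_0^ue^{-s}\varphi(u-s)\,ds .
\]
As a function of $u$, the last integral solves $y'+y=\varphi$ with $y(0)=0$. So
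does $1-g(\beta+u)/\beta$, because $g'+g=f$. Hence the right-hand side is $1$.

Since $g$ is bounded away from $0$ on $[1,2]$, it follows that $dA$ gives mass
$O(1)$ to each unit interval. Integrating $\int g(T-s)\,dA(s)$ over
$0\le T\le S$ and using $g(u)=O(e^{-u/2})$, we obtain
\[
  S+O(1)=\int_{[0,S]}\Bigl(\zeta-\int_{S-s}^\infty g\Bigr)dA(s)=\zeta A(S)+O(1).
\]
Thus $A(s)=s/\zeta+O(1)$. In particular $\alpha_*$ is finite and continuous. It
is strictly decreasing because its integrand is nonincreasing in $\gamma$ and
equals $1-\gamma/\beta$ on $[0,\beta]$. Also $\alpha_*(\beta)=1$, because
$A\ge1/\beta$. Finally, $(1-\gamma A(s))^+$ and $(1-\gamma s/\zeta)^+$ differ by
$O(\gamma)$, and both vanish outside an interval of length $O(1/\gamma)$. This
gives $\alpha_*(\gamma)=\zeta/(2\gamma)+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
For $\mu\in(y_0,1]$ put $\Delta(z)=m(z)-1/(\mu-z)$ on $[0,y_0)$, and let
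\[
  P=\int_0^{y_0}(\mu-z)\Delta(z)\,dz,\qquad Q=\int_0^{y_0}\Delta(z)\,dz .
\]
Both are continuous in $\mu$ and nonnegative at $\mu=1$, and $Q\to-\infty$ as
$\mu\downarrow y_0$. We can therefore fix $\mu$ with $\min\{P,Q\}=0$. Then
$\kappa(m)=\kappa(\tilde m)+P+(1-\mu)Q\ge\kappa(\tilde m)$.

Now fix $y\ge y_0$ and put $q=\exp(-\int_{y_0}^ym)\in(0,1]$. The integrands of
$\Phi_m(y)$ and $\Psi_{\tau_{\tilde m}}(y)$ agree for $z\ge y_0$. For $z<y_0$ we
change variables to $v=(\mu-z)/(\mu-y_0)$, which ranges over $(1,V]$ with
$V=\mu/(\mu-y_0)$. Define
\[
  D(v)=\int_z^{y_0}\Delta,\qquad W(v)=\frac1v-Z_m(z,y_0).
\]
Then $D(1)=0$, $D(V)=Q$, and $D'(v)=(\mu-y_0)\Delta(z)$ except at finitely many
points. In particular $\int_1^VvD'(v)\,dv=P/(\mu-y_0)$. The two terms in the
maximum defining $Z_m(z,y_0)$ are $e^{-D(v)}/v\ge(1-D(v))/v$ and
$1/v-(v-1)D'(v)$. Hence
\begin{equation}\label{eq:W}
  W(v)\le D(v)/v\qquad\text{and}\qquad W(v)\le(v-1)D'(v).
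\end{equation}
The integrand of $\Psi_{\tau_{\tilde m}}(y)$ is $-\ln(1-q/v)$. By convexity, the
integrand of $\Phi_m(y)$ satisfies
\[
  -\ln\bigl(1-qZ_m(z,y_0)\bigr)\ge-\ln(1-q/v)-q\,\frac{vW(v)}{v-q}.
\]
It thus remains to prove that
\begin{equation}\label{eq:goal}
  \int_1^V\frac{vW(v)}{v-q}\,dv\le0 .
\end{equation}

We do so by taking a nonnegative combination of the two bounds in \eqref{eq:W}.
For $\lambda\in\{0,1\}$ let
\[
  b(v)=\frac v{v-1}\int_1^v\frac{s-1}s\Bigl(\lambda+\frac1{s-q}\Bigr)ds .
\]
This function is nonnegative and extends smoothly to $[1,V]$, also when $q=1$.
Differentiating $b(v)(v-1)/v$ gives
\begin{equation}\label{eq:ode}
  \frac{b(v)}{v-1}+v\bigl(b'(v)-\lambda\bigr)=\frac v{v-q}.
\end{equation}
Since $s(s+1-2q)-(s-q)(s-q+1)=q-q^2\ge0$, for $s>1$ we have
\[
  \frac{s-1}s\Bigl(\lambda+\frac1{s-q}\Bigr)
  \le\frac{(s-1)(s+1-2q)}{(s-q)^2}=\frac d{ds}\,\frac{(s-1)^2}{s-q}.
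\]
Therefore $b(v)\le v(v-1)/(v-q)\le v$, and \eqref{eq:ode} shows that
$b'\ge\lambda$. Both terms on the left of \eqref{eq:ode} are thus nonnegative,
and \eqref{eq:W} gives
\begin{align*}
  \int_1^V\frac{vW(v)}{v-q}\,dv
  &\le\int_1^V\bigl(bD'+(b'-\lambda)D\bigr)\,dv
   =b(V)\,Q-\lambda\int_1^VD\,dv\\
  &=\bigl(b(V)-\lambda V\bigr)Q+\frac{\lambda P}{\mu-y_0}.
\end{align*}
If $Q=0$, we take $\lambda=0$. Otherwise $P=0$ and $Q>0$, and we take
$\lambda=1$ and use $b(V)\le V$. In both cases \eqref{eq:goal} follows.
\end{proof}

\end{document}
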